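# Computing measures of MSO definable sets of sparse random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monadic second-order logic (MSO) over random infinite binary trees with rare labels. Besides a uniformly chosen letter, a node of depth $n$ carries a mark with probability of order $q^n$. This is the counterpart, for Rabin's theory, of the sparse regime of Shelah and Spencer. We prove that every regular tree language obeys a limit law for every $q\in(0,1)$, and that the limit is an effectively semialgebraic function of $q$. Almost sure acceptance is decidable whenever $q$ is computable. The Probabilistic Rabin Tree Theorem is the special case of languages that ignore the marks. When marks are the only labels, we obtain a zero-one law for full MSO with no exceptional exponents. As an application, we strengthen the theorem of Gurevich and Shelah that choice is not definable in the binary tree.

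## 1 Introduction

The logic of random structures has two classical regimes. In the dense regime each atomic fact has a fixed probability. In the sparse regime it has probability $N^{-\alpha}$, where $N$ is the size of the structure, and the almost sure theory depends on $\alpha$. For MSO over infinite trees the dense regime is now understood. This paper concerns the sparse one.

Give each node of the binary tree a uniformly random letter. Independently, *mark* each node $v$ with a probability $p_v$ of order $q^{|v|}$. We call the resulting distribution a *sparse measure of rate $q$*. For instance, marking the $N$th node in breadth-first order with probability $(N+1)^{-\alpha}$ gives rate $2^{-\alpha}$.

**Problem 1.** Given a regular tree language $L$ and a sparse measure $\mu$, compute $\mu(L)$, decide if $\mu(L)=1$, and determine the probability that a deep subtree belongs to $L$.

A deep subtree looks locally like a tree without marks, but the marks cannot be neglected. Take three letters $a,b,c$, and let $L$ say that some path avoiding $c$ leads from the root to a mark. The nodes reachable by such paths form a branching process of mean $4/3$, which survives with probability $1/2$. The probability that a deep subtree is in $L$ thus tends to $0$ if $q<3/4$, and to $1/2$ if $q\ge 3/4$. An MSO formula can nest such effects inside alternating fixed points.

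Without marks, the measure of $L$ was computed by Chen, Dräger and Kiefer [3] for deterministic automata, by Michalewski and Mio [11] for game automata, and by Przybyłko and Skrzypczak [14] for safety automata. Niwiński, Przybyłko and Skrzypczak [13], whose paper is our starting point, treated weak MSO. Niwiński, Parys and Skrzypczak [12] then proved the Probabilistic Rabin Tree Theorem: every regular language has a computable algebraic measure. These results rely on subtrees having only finitely many different distributions, which fails for sparse measures.

For sparse random graphs, Shelah and Spencer [16] proved a first-order zero-one law at irrational $\alpha\in(0,1)$ and showed that it fails at rational ones. For MSO it fails at irrational exponents too [18]. They also studied first-order logic over sparse random words [17]. We know of no earlier law of this kind for MSO over the infinite tree.

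We solve Problem 1 for all regular languages and all rates.

**Theorem 2.** *Let $L$ be a regular language and $\mu$ a sparse measure of rate $q$.*

1. *The probability that the subtree at $v$ belongs to $L$ is $\ell_L(q)+O(q^{|v|})$, where $\ell_L(q)$ depends only on $L$ and $q$. Whether $\mu(L)=1$ also depends only on $L$ and $q$.*
2. *Given $L$, one can compute first-order formulae over $\langle\mathbb R,+,\cdot\rangle$ that define the function $\ell_L$ and the set of rates for which $\mu(L)=1$.*
3. *If $q$ and the family $(p_v)$ are computable, then an algorithm that inputs $L$ approximates $\mu(L)$ to any required precision.*

If $L$ ignores the marks, then $\ell_L$ is its coin-flipping measure. Theorem 2 therefore contains the main theorem of [12], which our proof does not use. At the other extreme we obtain the following.

**Theorem 3.** *Suppose that there is only one letter, so that a tree is just a set of marks.*

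1. *For every regular $L$ and every $q$, we have $\ell_L(q)\in\{0,1\}$. Both $\ell_L(q)$ and the truth of $\mu(L)=1$ change only at finitely many algebraic rates, computable from $L$.*
2. *For every fixed rational $q$, deciding whether an alternating parity automaton accepts almost surely is EXPTIME-complete.*
3. *For $q\ge 1/2$, the almost sure MSO theory has the same Turing degree as $q$.*

Gurevich and Shelah [7] proved that no MSO formula chooses an element from every non-empty set of nodes. See [2] for a combinatorial proof and [15] for another strengthening. The zero-one law shows that a formula cannot even choose a subset of bounded branching.

**Theorem 4.** *Let $\psi(Z,x)$ be an MSO formula such that, for every non-empty set of nodes $Z$, the set $Y_Z=\{x\mid\psi(Z,x)\}$ is a non-empty subset of $Z$. Then there is a node $u$ with the following property. For every $n$ there is $Z$ such that each of the $2^n$ nodes at distance $n$ below $u$ is a prefix of an element of $Y_Z$.*

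As in [12, 13, 14], we work with distributions on sets of states and finish in the theory of the reals. The key step is structural. We show that the winning region of the acceptance game differs from a *background*, which depends only on the letters, on finite clusters generated by marks. Whether clusters stay finite is a spectral condition. Similar linearisations are used for stationary tree recursions by Warren [19] and by Johnson, Podder and Skerman [8]. The main difficulty is to prove that nested fixed points always select a background that satisfies this condition strictly, even at the threshold rates.

## 2 Trees, marks, and measure

The set of nodes is $T=\{\mathtt L,\mathtt R\}^*$, with root $\varepsilon$. A *prefix of the tree* is a finite prefix-closed set $U\subseteq T$. Its *boundary* $\partial U$ consists of the minimal nodes outside $U$. For $F\subseteq T$ we write $uF=\{uv\mid v\in F\}$.

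Fix a finite non-empty alphabet $A$ and put $\hat A=A\times\{0,1\}$. A tree $t\colon T\to\hat A$ is identified with a pair $(s,Z)$, where $s\colon T\to A$ gives the *letters* and $Z\subseteq T$ is the set of *marks*. The subtree at $v$ is $t{\restriction}_v$.

In a *sparse measure of rate* $q\in(0,1)$, all letters and marks are independent, and letters are uniform. A node $v$ is marked with probability $p_v\in(0,1)$, where for some constants $\lambda,K>0$
$$\lambda q^{|v|}\le p_v\le K\lambda q^{|v|}.$$
The law of $t{\restriction}_v$ is again sparse, with the same $q$ and $K$, and with $\lambda q^{|v|}$ in place of $\lambda$. We fix such a measure and write $\Pr$ for its completion. Regular languages are universally measurable [5], so winning regions of the games below give measurable events.

We use two classical facts.

- **Kochen–Stone lemma** [9]. If $\sum_i\Pr(J_i)=\infty$, then infinitely many of the events $J_i$ hold with probability at least
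$$\limsup_n\frac{\big(\sum_{i\le n}\Pr(J_i)\big)^2}{\sum_{i,j\le n}\Pr(J_i\cap J_j)}.$$
- **Lévy's zero-one law.** If the $\sigma$-algebras $\mathcal G_n$ increase and together determine an event $J$, then $\Pr(J\mid\mathcal G_n)$ tends almost surely to the indicator of $J$.

## 3 Tree automata and games

A *rule* is a function $\delta\colon H\times\hat A\times H\to H$, with $H$ finite. A labelling $x\colon T\to H$ *obeys* $\delta$ on $t$ if $x(v)=\delta(x(v\mathtt L),t(v),x(v\mathtt R))$ for all $v$.

For the sake of induction, our automata can read such a labelling. An *automaton* $\mathcal A$ *over* $\delta$ has a finite set $Q$ of states with priorities. For $r\in Q$, $g,g'\in H$ and $b\in\hat A$ it has a transition $\theta(r,g,b,g')$. This is a positive Boolean combination of *atoms* from $\{\mathtt L,\mathtt R\}\times Q$, with the constants true and false allowed.

Given $t$ and $x$, players $\exists$ and $\forall$ play the usual acceptance game, using $\theta(r,x(v\mathtt L),t(v),x(v\mathtt R))$ in state $r$ at node $v$. An infinite play is won by $\exists$ if the greatest priority seen infinitely often is even. These games are determined, and for $|H|=1$ the automata recognise exactly the regular languages [6]. Let $W(v)\subseteq Q$ be the set of states from which $\exists$ wins at $v$.

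Put $D=H\times\mathsf P(Q)$, ordered by $(g,Y)\le(g',Y')$ if $g=g'$ and $Y\subseteq Y'$. The automaton induces a monotone rule on $D$:
$$\Delta\big((g,Y),b,(g',Y')\big)=\big(\delta(g,b,g'),\ \{r\mid (Y,Y')\models\theta(r,g,b,g')\}\big).$$
Here $Y$ lists the true left atoms and $Y'$ the true right atoms. The labelling $y=(x,W)$ obeys $\Delta$.

A priority is *active* if a state of that priority occurs in an atom. Dualising the transitions and adding one to all priorities complements $W$, and changes $\Delta$ by the isomorphism $Y\mapsto Q\setminus Y$. We may therefore assume that the greatest active priority, if there is one, is odd. Call its states *top*.

Define an automaton $\mathcal A'$ over the rule $\Delta$. When it reads $(g,Y)$ and $(g',Y')$ at the children, it uses the transition of $\mathcal A$ with one change. For each top state $r$, the atoms $(\mathtt L,r)$ and $(\mathtt R,r)$ are replaced by the truth values of $r\in Y$ and $r\in Y'$. This automaton has fewer active priorities. Let $\Delta'$ be the rule it induces on $D\times\mathsf P(Q)$.

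**Lemma 5.** *Let $(x,Y)$ obey $\Delta$ on $t$, and let $V(v)$ be the winning sets of $\mathcal A'$.*

1. *If $Y\subseteq W$ at all nodes, then $V\subseteq W$ at all nodes.*
2. *If $V\subseteq Y$ at all nodes, then $W\subseteq Y$ at all nodes.*

*Moreover, the set of elements $((g,Y),V)$ with $V\subseteq Y$ is closed under $\Delta'$.*

*Proof.* For (1), $\exists$ follows her strategy for $\mathcal A'$. If she reaches a replaced atom, then its state is in $Y\subseteq W$, and she switches to a winning strategy for $\mathcal A$.

For (2), $\forall$ wins the game of $\mathcal A'$ from any position outside $Y$. If his strategy reaches a replaced atom, then the play is in a top state outside $Y$, and he starts again. If he restarts infinitely often, he wins because the top priority is odd.

The last claim holds because transitions are positive. ∎

## 4 Schemes and defects

A *scheme* is a triple $(H,\delta,\bar x)$, where $\delta$ is a rule and the *background* $\bar x$ is a measurable function from trees $s\colon T\to A$ to $H$. Writing $\bar x(v)$ for $\bar x(s{\restriction}_v)$, we require that $\bar x$ almost surely obeys $\delta$ on the unmarked tree $(s,\emptyset)$.

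Fix a scheme and let $\pi$ be the law of $\bar x$. Fix also a set $S$ with $\operatorname{supp}\pi\subseteq S\subseteq H$ that is closed under the operations $\delta(\cdot,(a,0),\cdot)$. The support of $\pi$ is one such set.

A *term over $S$* is a prefix $U$ labelled by $\hat A$, with $\partial U$ labelled by $S$. Bottom-up evaluation gives each node of $U\cup\partial U$ a pair $(h,h')$, where $h$ is computed with the marks erased and $h'$ with the marks kept. The pair at the root is the *value* of the term. A pair with $h\ne h'$ is a *defect*. Let $E$ be the set of defects that are values of terms. The *weight* $w(e)\ge1$ of $e\in E$ is the least number of marks in a term of value $e$.

A *cluster* is a term with $U\neq\emptyset$ in which every node of $U$ carries a defect. The maximal nodes of $U$ are then marked. Every term whose value is a defect yields a cluster of the same value: keep the connected set of defects at the root, and label its boundary by the values computed there.

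A *step* $(\mathtt L,a,g)$ is the map $h\mapsto\delta(h,(a,0),g)$, and a step $(\mathtt R,a,g)$ is the map $h\mapsto\delta(g,(a,0),h)$. Steps act on pairs coordinatewise. For $e,e'\in E$ put
$$M(e,e')=\sum_{\text{steps }(i,a,g)\text{ sending }e\text{ to }e'}\frac{\pi(g)}{|A|}.$$
Weights do not increase along the edges of $M$, so each strongly connected component $C$ has a single weight $w(C)$. Let $\rho(C)$ be the spectral radius of $M$ restricted to $C$. We call $(S,\pi)$ *stable* if
$$\rho(C)\,q^{w(C)}<1\quad\text{for every component }C.$$

For a node $u$, the letters at the strict ancestors of $u$ and the values of $\bar x$ at the siblings along the path give a sequence of $|u|$ steps. Let $c_u$ be their composition, from $u$ up to the root. It is independent of $s{\restriction}_u$ and of $Z$. Since steps never create defects,
$$\sum_{|u|=n}\Pr\big(c_u(e)=e'\big)=M^n(e,e').\tag{1}$$

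The next two lemmas describe the two sides of the threshold.

**Lemma 6.** *If $(S,\pi)$ is stable, then there is $\eta>0$ such that for all $z>0$*
$$G(z)=\sum_{\text{clusters }\tau}|A|^{-|U|}\prod_{u\in\partial U}\big(\pi(\tau(u))+\eta\big)\prod_{u\text{ marked in }\tau}zq^{|u|}<\infty,$$
*where $U$ is the prefix of $\tau$. Moreover, $G(z)=O(z)$ as $z\to0$.*

*Proof.* Let $G_e$ be the part of the sum over clusters of value $e$. For $g\in S$ put $G_{(g,g)}=\pi(g)+\eta$ and $w(g,g)=0$. Splitting a cluster at its root gives, for $e\in E$,
$$G_e(z)=\frac1{|A|}\sum z^m\,G_{e_1}(qz)\,G_{e_2}(qz).\tag{2}$$
The sum is over the triples $(e_1,(a,m),e_2)$ that produce $e$. Each of them satisfies $m+w(e_1)+w(e_2)\ge w(e)$.

Substitute $N_ez^{w(e)}$ for each $G_e(z)$ with $e\in E$, where the constants $N_e$ are to be chosen. If $w(e)=k$, the right side of (2) becomes
$$\Big(q^k\sum_{w(e')=k}N_{e'}M_\eta(e',e)+\beta_e\Big)z^k+O(z^{k+1}).$$
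Here $M_\eta$ is defined like $M$, with $\pi+\eta$ in place of $\pi$ on $S$. The number $\beta_e\ge0$ depends only on the constants of weight less than $k$.

Let $M_{\eta,k}$ be the restriction of $M_\eta$ to defects of weight $k$. By stability, for small $\eta$ every matrix $q^kM_{\eta,k}$ has spectral radius below $1$. By induction on $k$, choose the constants of weight $k$ as the positive row vector $(\beta+\mathbf 1)(I-q^kM_{\eta,k})^{-1}$. The bracket above then equals $N_e-1$.

Hence there is $z_0>0$ such that, for $z\le z_0$, the substituted right side is at most $N_ez^{w(e)}$. Induction on the height of clusters gives $G_e(z)\le N_ez^{w(e)}$ for $z\le z_0$. Finally, (2) transfers finiteness from $qz$ to $z$. ∎

**Lemma 7.** *Let $C$ be a component of weight $k$ with $\rho(C)q^k\ge1$. There is $\kappa>0$, depending only on $M$, $C$, $q$ and $K$, with the following property.*

*Take $e,e'\in C$, a set $F$ of $k$ nodes, and a set $B$ of trees over $A$ with positive probability. Consider the events*
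$$J_u=\{\,c_u(e)=e',\ \ s{\restriction}_u\in B,\ \ uF\subseteq Z\,\}.$$
*If $J'_u\subseteq J_u$ and $\Pr(J'_u)\ge\frac12\Pr(J_u)$ for all $u$, then infinitely many $J'_u$ hold with probability at least $\kappa$.*

*Proof.* Write $\rho=\rho(C)$, and note that $\rho>1$. The constants $k_i>0$ below depend only on $M,C,q,K$. By the Perron–Frobenius theorem, the entries of $M^n$ within $C$ are at most $k_1\rho^n$, and $M^n(e,e')\ge k_2\rho^n$ along an infinite arithmetic progression.

Let $b=\Pr(s\in B)$ and $\gamma=\prod_{v\in F}\lambda q^{|v|}$. Then $\Pr(uF\subseteq Z)$ lies between $\gamma q^{k|u|}$ and $K^k\gamma q^{k|u|}$. Put $\Sigma_m=\sum_{n\le m}(\rho q^k)^n$, which tends to infinity. By (1), for large $m$,
$$\sum_{|u|\le m}\Pr(J'_u)\ge k_3\,b\gamma\,\Sigma_m.$$

Consider incomparable nodes $u,u'$ of lengths $n,n'$, whose longest common prefix $v$ has length $j$. If $J_u$ and $J_{u'}$ hold, then:

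- the steps from $u$ up to the respective child of $v$ send $e$ into $C$, and likewise for $u'$;
- $c_v$ sends some element of $C$ to $e'$;
- $s{\restriction}_u$ and $s{\restriction}_{u'}$ belong to $B$, and $uF\cup u'F\subseteq Z$.

These conditions concern disjoint sets of independent coordinates. For fixed $n,n',j$, the sum of $\Pr(J_u\cap J_{u'})$ is therefore at most $k_4b^2\gamma^2\rho^{n+n'-j}q^{k(n+n')}$. As $\rho>1$, incomparable pairs of length at most $m$ contribute at most $k_5b^2\gamma^2\Sigma_m^2$.

Now fix $u'$ and let $u$ range over its prefixes. At most $k^2$ of them have $uF\cap u'F\ne\emptyset$. For the others, $\Pr(J_u\cap J_{u'})\le K^k\gamma q^{k|u|}\Pr(J_{u'})$. Thus comparable pairs contribute $O(\Sigma_m)=o(\Sigma_m^2)$. The Kochen–Stone lemma gives the claim with $\kappa=k_3^2/k_5$. ∎

It will matter that $\kappa$ depends neither on $B$ nor on $\lambda$.

## 5 Limit values

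A scheme is *stable* if $(\operatorname{supp}\pi,\pi)$ is stable.

For a finite $F\subseteq T$, let $x_F$ be the labelling that obeys $\delta$ on $(s,F)$ and equals $\bar x$ in all subtrees disjoint from $F$. We say that $F$ is *visible at $v$* if $x_F(v)\ne\bar x(v)$. A node $v$ is *quiet* if no finite subset of $Z$ is visible at $v$. This depends only on $t{\restriction}_v$.

**Lemma 8.** *The following conditions are equivalent.*

1. *The scheme is stable.*
2. *For every finite $F$ and every node $v$, almost surely only finitely many $u$ are such that $uF\subseteq Z$ and some subset of $uF$ is visible at $v$.*
3. *For every finite $F$, almost surely only finitely many $u$ are such that $uF\subseteq Z$ and $uF$ is visible at the root.*

*Proof.* Assume stability. If $uF$ is visible at the root, then $(\bar x(u),x_{uF}(u))$ is a defect of weight at most $|F|$, and $c_u$ sends it to a defect. The defects of weight at most $|F|$ are closed under $M$, and on them $M$ has spectral radius below $q^{-|F|}$. By (1), the expected number of nodes $u$ in the third condition is finite.

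The third condition gives the second for $v=\varepsilon$, by considering the subsets of $F$. Since stability does not depend on $\lambda$, the same argument applies to $t{\restriction}_v$. Nodes $u$ incomparable with $v$ are irrelevant, and $v$ has finitely many prefixes. So stability implies the second condition, which implies the third.

Finally, suppose that a component $C$ violates stability. Take $e=e'\in C$ and a term of value $e$ with $w(e)$ marks. Let $F$ be its set of marks, and let $B$ say that $s$ agrees with its letters and $\bar x$ with its boundary. Lemma 7 refutes the third condition. ∎

In particular, the product of two stable schemes is stable. A node is quiet for the product exactly when it is quiet for both factors.

**Lemma 9.** *In a stable scheme:*

1. *a node $v$ fails to be quiet with probability $O(q^{|v|})$;*
2. *the probability that some path of non-quiet nodes leads from the root to depth $n$ decays exponentially in $n$.*

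*Proof.* Consider the scheme on $\mathsf P(H)$ with background $\{\bar x\}$ and rule
$$\delta^*(P,(a,m),P')=\{\delta(h,(a,m'),h')\mid h\in P,\ h'\in P',\ m'\le m\}.$$
Its value for $F$ at $v$ is $\{x_{F'}(v)\mid F'\subseteq F\}$, so it is stable by Lemma 8. Let $G$ be its series from Lemma 6.

Suppose that a path of non-quiet nodes starts at $v$ and goes $n$ levels down. Any large enough finite subset of $Z$ makes all these nodes defects for $\delta^*$. Hence a cluster with a mark at depth at least $n$ *occurs* in $t{\restriction}_v$: its letters and boundary agree with the tree and the background, and its marks are in $Z$.

The probability that a given cluster occurs is at most its summand in $G(K\lambda q^{|v|})$. This proves (1). For (2), stability persists at some rate $q'\in(q,1)$. If $G'$ is the series for $q'$, then the clusters with a mark at depth at least $n$ contribute at most $(q/q')^nG'(K\lambda)$. ∎

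Thus, almost surely, every subtree has a prefix with quiet boundary. Consequently $x_F(v)$ is the same for all large enough finite $F\subseteq Z$. We call this the *limit value* $x(v)$ of the stable scheme. It depends only on $t{\restriction}_v$. The labelling $x$ obeys $\delta$ on $t$, and it equals $\bar x$ at quiet nodes.

## 6 Approximations

This section proves the structural result behind Theorem 2.

**Proposition 10.** *Let $(H,\delta,\bar x)$ be a stable scheme with limit value $x$, and let $\mathcal A$ be an automaton over $\delta$. There is a background $\bar y=(\bar x,\bar W)$ such that $(D,\Delta,\bar y)$ is a stable scheme whose limit value is almost surely $y=(x,W)$.*

We use induction on the number of active priorities. If there are none, then $W(v)$ is a function of $x(v\mathtt L)$, $t(v)$ and $x(v\mathtt R)$. Define $\bar W$ by applying this function to $\bar x$ and the unmarked letter. Stability follows from Lemma 8. From now on the top priority exists and is odd.

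### 6.1 Minorants

A *minorant* is a stable scheme $(H',\delta',\bar\xi)$, with limit value $\xi$, together with a map $\varphi\colon H'\to D$ such that:

- **(M1)** $\varphi(\delta'(h,b,h'))\le\Delta(\varphi(h),b,\varphi(h'))$ for all $h,b,h'$;
- **(M2)** the first coordinate of $\varphi(\bar\xi)$ is $\bar x$;
- **(M3)** almost surely $\varphi(\xi(v))\le y(v)$ for all $v$.

Its *trace* is the function $\varphi(\bar\xi)$ of $s$. There are three simple constructions, each stable by Lemma 8.

- The given scheme with $\varphi(g)=(g,\emptyset)$ is a minorant.
- The join of two traces is a trace. Restrict the product scheme to pairs whose images agree in the first coordinate, and take the join of the images.
- If $\bar z$ is a trace, then so is $\Delta(\bar z(\mathtt L),(s(\varepsilon),0),\bar z(\mathtt R))$. Use the states $(h,d)$ with $\varphi(h)\le d$, mapped to $d$. The new rule sends $(h,d),b,(h',d')$ to $\big(\delta'(h,b,h'),\Delta(\varphi(h),b,\varphi(h'))\big)$.

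Choose traces $\bar y_1\le\bar y_2\le\cdots$ for which the expected size of the second coordinate tends to its supremum over all traces. Let $(\mathcal S_j,\varphi_j)$ be the corresponding minorants, and put $\bar y=(\bar x,\bar W)=\lim_j\bar y_j$. Since $D$ is finite, almost surely each node $v$ has $\bar y_j(v)=\bar y(v)$ for all large $j$.

By closure under joins, every trace is almost surely at most $\bar y$. By (M1) and the third construction,
$$\bar y_j(\varepsilon)\le\Delta\big(\bar y_j(\mathtt L),(s(\varepsilon),0),\bar y_j(\mathtt R)\big)\le\bar y(\varepsilon).$$
Passing to the limit shows that $\mathcal D=(D,\Delta,\bar y)$ is a scheme.

### 6.2 The greatest trace is attained

Stability is a strict inequality, so it need not survive a limit. We first handle the defects that do not move upwards in $D$.

The *capped scheme* $\mathcal C$ has states $(d,d')\in D\times D$ and background $(\bar y,\bar y)$. Its rule computes $d$ by $\Delta$ ignoring the mark, and computes $d'$ by $\Delta$ using the mark. Then, if $d'\ge d$, it replaces $d'$ by $d$. Put $\varphi(d,d')=d'$. Conditions (M1) and (M2) are immediate.

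A term with boundary labels of the form $(d,d)$ can also be read as a term over $D$. Suppose that the capped rule evaluates it, with the marks kept, to $(d,d')$. Then:

- **(C1)** its value is a defect if and only if $d'\not\ge d$;
- **(C2)** $d'$ is at most the result of evaluating it by $\Delta$ with all its marks;
- **(C3)** $d'$ equals the result of evaluating it by $\Delta$ with some subset of its marks.

For (C3), erase the marks at and below the nodes where the replacement took place.

**Lemma 11.** *$\mathcal C$ is a minorant.*

*Proof.* Passing to a subsequence, assume that the laws of all $\bar y_j$ have the same support $S_1$. It contains the support of the law of $\bar y$. Let $S$ consist of the pairs $(d,d)$, where $d$ is generated from $S_1$ by $\Delta$ with unmarked letters. Let $\pi$ be the law of $(\bar y,\bar y)$.

*Step 1: $(S,\pi)$ is stable.* Suppose that a component $C$ violates stability. Take $e\in C$ and a term $\tau$ of value $e$ whose set of marks $F$ has size $w(e)$. Expanding its boundary by unmarked terms, we may assume that the boundary labels come from $S_1$.

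Let $\kappa$ be given by Lemma 7, and fix $j$ with $\Pr(\bar y_j\ne\bar y)<\kappa$. Let $B$ say that $s$ agrees with the letters of $\tau$ and $\bar y_j$ with its boundary. Apply Lemma 7 with $e'=e$. With positive probability, $\bar y_j(\varepsilon)=\bar y(\varepsilon)$ and infinitely many $J_u$ hold.

For such a $u$, form the term consisting of the unmarked path to $u$, the values of $\bar y$ at the siblings, and $\tau$ placed at $u$. Its value is $e$, so it evaluates to some $(d,d')$ with $d'\not\ge d$. All its boundary labels lie between $\bar y_j$ and $\bar y$. In particular, $d\le\bar y(\varepsilon)$.

By (C3), $d'$ is the $\Delta$-evaluation for some set of marks $F'\subseteq uF$. If $F'$ were not visible at the root in $\mathcal S_j$, then (M1) would give $d'\ge\bar y_j(\varepsilon)=\bar y(\varepsilon)\ge d$. So $F'$ is visible. As this holds for infinitely many $u$, it contradicts Lemma 8 for $\mathcal S_j$.

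Shrinking $S$ to $\operatorname{supp}\pi$ can only remove components and increase weights. Hence $\mathcal C$ is stable.

*Step 2: almost surely $y(v)\ge\bar y(v)$ at every node $v$ that is quiet for $\mathcal C$.* We write the argument for $v=\varepsilon$; it is the same in every subtree.

Take $\eta$ from Lemma 6 for $(S,\pi)$, and fix $j_0$ with $\Pr(\bar y_{j_0}\ne\bar y)\le\eta$. Say that a cluster over $S$ *nearly occurs* if:

- its letters agree with $s$ and its marks are in $Z$;
- each boundary node $u$ has label $(\bar y(u),\bar y(u))$ or satisfies $\bar y_{j_0}(u)\ne\bar y(u)$.

By independence, the probability of this is at most the summand of the cluster in $G(K\lambda)$. So almost surely only finitely many clusters nearly occur.

Suppose that $y(\varepsilon)\not\ge\bar y(\varepsilon)$. For each $j\ge j_0$ with $\bar y_j(\varepsilon)=\bar y(\varepsilon)$, take a prefix whose boundary is quiet for $\mathcal S_j$. Label it by $t$, and label its boundary by $(\bar y_j,\bar y_j)$. Let the capped rule evaluate this term to $(d,d')$.

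At every node of the term, the first coordinate lies between $\bar y_j$ and $\bar y$. Thus $d=\bar y(\varepsilon)$. On the boundary, $\bar y_j\le y$ by (M3), so $d'\le y(\varepsilon)$ by (C2). Therefore $d'\not\ge d$, and the term yields a cluster $\tau_j$. Its boundary labels lie between $\bar y_j$ and $\bar y$, so it nearly occurs.

Some cluster equals $\tau_j$ for infinitely many $j$. Its boundary labels must then be given by $\bar y$. Its marks form a subset of $Z$ visible at the root in $\mathcal C$, so the root is not quiet. This proves Step 2.

Condition (M3) now follows from (C2), by evaluating from a boundary that is quiet for $\mathcal C$. ∎

### 6.3 Upward defects

An unstable component of upward defects would let us enlarge the greatest trace.

**Lemma 12.** *$\mathcal D$ is stable.*

*Proof.* In this proof "quiet" refers to $\mathcal C$, whose background and limit value we denote by $\bar\xi=(\bar y,\bar y)$ and $\xi$. Let $\pi$ be the law of $\bar y$. Suppose that a component $C$ of $\mathcal D$ violates stability.

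First, every $(d,d')\in C$ has $d<d'$. Indeed, as in the proof of Lemma 8, there is a finite $F$ such that, with positive probability, infinitely many sets $uF\subseteq Z$ change the value of $\mathcal D$ at the root from $d$ to $d'$. If $d'\not\ge d$, then by (C2) all these sets are visible in $\mathcal C$, contradicting its stability.

Fix $e_*=(d_*,d'_*)\in C$ and a term $\tau$ of value $e_*$ with $w(C)$ marks. Let $U$ be its prefix and $F$ its set of marks. Let $B$ say that $s$ agrees with its letters and $\bar y$ with its boundary.

*Step 1: there is $\kappa>0$ such that for all $e=(d,d')\in C$ and all sufficiently deep $v$,*
$$\Pr\big(\bar y(v)=d\text{ and }y(v)\ge d'\big)\ge\kappa.\tag{3}$$

Apply Lemma 7 in $t{\restriction}_v$ to the pairs $e_*$ and $e$. Let $J'_u$ add two requirements to $J_u$:

- the strict ancestors of $u$ and the nodes of $u(U\setminus F)$ are unmarked;
- the siblings along the path to $u$ and the nodes of $u\,\partial U$ are quiet.

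Condition on the letters, the marks $uF$, and the values of $\bar y$ that determine $J_u$. By Lemma 9, an added requirement at depth $n$ below $v$ then fails with probability $O(q^{|v|+n})$. The conditioning costs at most the reciprocal of the least positive value of $\pi$. Each level has a bounded number of requirements, so $\Pr(J'_u)\ge\frac12\Pr(J_u)$ for all $u$ once $v$ is deep.

At quiet nodes $y\ge\bar y$. By monotonicity, $J'_u$ therefore implies the event in (3).

*Threads.* A *thread* from $(v_0,e_0)$ is a finite or infinite sequence of elements $(v_i,e_i)\in T\times C$ such that:

- $v_{i+1}$ is a child of $v_i$;
- the first coordinate of $e_i$ is $\bar y(v_i)$;
- the step from $v_{i+1}$ to $v_i$, given by $s(v_i)$ and the value of $\bar y$ at the other child, sends $e_{i+1}$ to $e_i$.

Threads depend only on $s$. A thread is *clean* if each $v_i$ other than the last is unmarked and both its children satisfy $\xi=\bar\xi$.

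*Step 2: almost surely, if an infinite clean thread starts at $(v,(d,d'))$, then $y(v)\ge d'$.*

Let $\mathcal G_n$ be generated by the labels of $t$ at depths less than $n$ and the values of $(\bar\xi,\xi)$ at depth $n$. These $\sigma$-algebras increase and determine $t$. The clean threads ending at depth $n$ are determined by $\mathcal G_n$.

Suppose that one of them leads from $(v,(d,d'))$ to $(u,(f,f'))$, where $n>|v|$. If $y(u)\ge f'$, then $y(v)\ge d'$, because the path is unmarked and $y\ge\bar y$ at its siblings by (M3).

Given $\mathcal G_n$, the subtree at $u$ is conditioned only on $\xi(u)=\bar\xi(u)=(f,f)$. By (3) and Lemma 9, $y(u)\ge f'$ has conditional probability at least $\kappa-O(q^n)$. So if there is an infinite clean thread, then $\Pr(y(v)\ge d'\mid\mathcal G_n)$ stays away from zero. Lévy's law concludes the step.

*Step 3: for each $e\in C$, an infinite thread from $(\varepsilon,e)$ exists with positive probability. Almost surely, if there is one, then there are two that follow different branches.*

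Each event $J_u$ gives a thread from $(\varepsilon,e)$ to $(u,e_*)$. Lemma 7 and Kőnig's lemma prove the first claim.

The expected number of nodes $u$ of depth $n$ reached by a thread from $(\varepsilon,e)$ to $(u,e_*)$ is $\pi(d_*)M^n(e_*,e)$. This exceeds $1$ for some $n$, so with positive probability there are two such nodes. Given the letters above depth $n$ and the values of $\bar y$ at that depth, their subtrees are independent. Hence, for every $e\in C$, two infinite threads along different branches exist with positive probability. The second claim follows from Lévy's law as in Step 2, now revealing only letters and values of $\bar y$.

*Step 4: a larger trace.* Extend each state $h$ of $\mathcal C$ by a set $P\subseteq C$. We require $P=\emptyset$ unless $h$ has the form $(d,d)$. In that case, all pairs in $P$ must have first coordinate $d$.

The rule updates $h$ as in $\mathcal C$. Suppose that the letter is $(a,0)$ and the children have states $((d_1,d_1),P_1)$ and $((d_2,d_2),P_2)$. Then $P$ consists of the elements of $C$ obtained from $P_1$ by the step $(\mathtt L,a,d_2)$ or from $P_2$ by the step $(\mathtt R,a,d_1)$. In all other cases, $P=\emptyset$.

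In the background, let $P$ be the set of those $e$ for which an infinite thread starts at $(\varepsilon,e)$. This defines a scheme. Map $(h,P)$ to the join of $\varphi(h)$ and the second coordinates of the pairs in $P$. The join exists because these pairs point upwards.

Conditions (M1) and (M2) hold by construction. Let us check stability. Using Step 3, choose $n$, depending on $s$, such that each $e$ in the background set at the root has two infinite threads through different nodes of depth $n$.

Let $|u|>n$, and suppose that $uF'$ is not visible in $\mathcal C$ at any node of depth at most $n$, where $F'$ is finite. For each such $e$, one of its two threads enters at depth $n$ a subtree disjoint from $uF'$. That thread keeps $e$ in the set $P$ at the root. Marks never add elements to $P$. Hence $uF'$ is not visible at the root in the new scheme, which is therefore stable by Lemma 8.

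The limit value obeys the rule, so every element of its set $P$ starts an infinite clean thread. Step 2 gives (M3). We have built a minorant whose trace, by Step 3, exceeds $\bar y$ with positive probability. This is a contradiction. ∎

### 6.4 Proof of Proposition 10

Let $(x,Y)$ be the limit value of $\mathcal D$. On a boundary quiet for both $\mathcal C$ and $\mathcal D$ we have $(x,Y)=\bar y\le y$. By monotonicity, $Y\subseteq W$ at all nodes.

Apply the induction hypothesis to the stable scheme $\mathcal D$ and the automaton $\mathcal A'$. It gives a stable scheme with rule $\Delta'$, background $(\bar y,\bar V)$ and limit value $((x,Y),V)$.

With the map $((g,Y),V)\mapsto(g,Y\cup V)$, this scheme is a minorant. Indeed, (M1) holds because transitions are positive, and (M3) follows from Lemma 5(1). Since $\bar y$ is the greatest trace,
$$\bar V\subseteq\bar W\quad\text{almost surely.}\tag{4}$$
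The rule $\Delta'$ preserves this inclusion, so $V\subseteq Y$ at all nodes. Lemma 5(2) gives $W\subseteq Y$. Thus $W=Y$. ∎

## 7 Computing measures

For a rule $\delta$ and a distribution $\pi$ on $H$, let $\mathcal F_\delta(\pi)$ be the law of $\delta(g,(a,0),g')$. Here $g$ and $g'$ have law $\pi$, the letter $a$ is uniform, and all three are independent. Let $\delta^2$ be the rule on $H\times H$ that applies $\delta$ in both coordinates to the same letter.

We use the following form of the endogeny theorem of Aldous and Bandyopadhyay.

**Theorem 13** ([1, Theorem 11]; see also [10]). *A distribution $\pi$ is the law of a background for $\delta$ if and only if $\mathcal F_\delta(\pi)=\pi$ and the diagonal coupling is the only fixed point of $\mathcal F_{\delta^2}$ with both marginals $\pi$.*

It follows that a background is almost surely determined by its rule and its law. Being such a law is a first-order property of $\pi$ over $\mathbb R$.

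Stability is a first-order property of $(q,\pi)$ as well. For each possible support of $\pi$, the set $E$, the weights and the components are computable. The inequality $\rho(C)q^{w(C)}<1$ says that some positive vector is strictly decreased, in every coordinate, by $q^{w(C)}M$ restricted to $C$.

**Lemma 14.** *Given $\delta$ and $\mathcal A$, one can compute a formula $\mathrm{Sol}_{\mathcal A}(q,\pi,\pi^+)$ with the following property. Whenever $\pi$ is the law of $\bar x$ in a stable scheme, the formula holds exactly when $\pi^+$ is the law of $\bar y$ from Proposition 10.*

*Proof.* We use the same induction. If there are no active priorities, then $\pi^+$ is the unique fixed point of $\mathcal F_\Delta$ with marginal $\pi$ on $H$.

Otherwise we may assume that the top priority is odd. Call $\pi^+$ a *candidate* if:

- it is the law of the background of a stable scheme with rule $\Delta$;
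- its marginal on $H$ is $\pi$;
- the distribution $\pi^{++}$ satisfying $\mathrm{Sol}_{\mathcal A'}(q,\pi^+,\pi^{++})$ is concentrated on the elements $((g,Y),V)$ with $V\subseteq Y$.

These conditions are first-order. By (4), the law of $\bar y$ is a candidate.

Take any candidate. Its background has the form $(\bar x,\bar Y)$ and its limit value the form $(x,Y)$. By the third condition and Lemma 5, $W\subseteq Y$ at all nodes. The probability of $\bar W(v)\not\subseteq\bar Y(v)$ thus tends to zero with the depth, by Lemma 9. It does not depend on $v$, so it equals zero.

Hence the law of $\bar y$ is the unique candidate that minimises $\sum_{(g,Y)}\pi^+(g,Y)\,|Y|$. Let $\mathrm{Sol}_{\mathcal A}$ say this. ∎

In particular, the law of $\bar y$ depends on the measure only through $q$.

*Proof of Theorem 2.* Take $|H|=1$ and an automaton for $L$ with initial state $r_{\mathrm I}$. Let $\pi^+$ be the law of $\bar W$, and put
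$$\ell_L(q)=\sum_{Y\ni r_{\mathrm I}}\pi^+(Y).$$
By Proposition 10 and Lemma 9, $W(v)=\bar W(v)$ with probability $1-O(q^{|v|})$. This gives the limit law. Lemma 14 gives the formula for $\ell_L$.

Next, $\Pr(W(\varepsilon)=Y)>0$ exactly when $Y$ results from evaluating some term over $\operatorname{supp}\pi^+$ with its marks kept. One direction follows from the existence of quiet boundaries.

For the other, take such a term. Since $\pi^+$ is a fixed point of $\mathcal F_\Delta$, we can push its boundary to any depth by unmarked letters, keeping the labels in the support. At a large depth, each boundary node is quiet and has the prescribed background with positive probability. The finitely many labels above the boundary also have positive probability, because $0<p_v<1$.

So whether $\mu(L)=1$ can be computed from $\operatorname{supp}\pi^+$. This proves (1) and (2).

For (3), a computable $q$ is either algebraic, or such that every non-zero integer polynomial has a non-zero, hence computable, sign at $q$. In both cases, quantifier elimination decides all first-order properties of $q$. Thus $\pi^+$ and its support are computable.

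Evaluate $\Delta$ on the first $n$ levels of $t$, starting from $\bar W$ at depth $n$. The law of the result is given by explicit polynomials in $\pi^+$ and the numbers $p_v$. The result equals $W(\varepsilon)$ unless a path of non-quiet nodes leads from the root to depth $n$.

The proof of Lemma 9 bounds the probability of such a path by $(q/q')^nG'(K\lambda)$. A suitable rational $q'$ can be found by search, and the proof of Lemma 6 gives a computable bound on $G'(K\lambda)$. ∎

## 8 The zero-one law

In this section $|A|=1$. There is then only one tree $s$, so a background is a single element $h$ with $\delta(h,0,h)=h$.

*Proof of Theorem 3.* (1) The law $\pi^+$ is a point mass, so $\ell_L(q)\in\{0,1\}$. The recursion in Lemma 14 examines finitely many candidates. Their matrices have non-negative integer entries and row sums at most $2$. The rate enters only through finitely many tests $\rho q^k<1$, so the thresholds are among the corresponding numbers $\rho^{-1/k}$.

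(2) The recursion has depth at most $|Q|$ and tries $2^{|Q|}$ candidates at each level. All rules have $2^{O(|Q|^2)}$ states. Weights are computed by the usual iteration for cheapest derivations, in time polynomial in the size of the rule. Since $\rho\le2$, only weights $k$ with $q^k\ge1/2$ need testing, and each test is a linear program. The final test on terms is a reachability computation. The total time is exponential.

For hardness, we use that non-emptiness of alternating automata on finite trees is EXPTIME-hard [4]. Encode finite labelled trees by self-delimiting patterns of marks on prefixes of $T$. The trees that begin with the code of an accepted tree form an open language, recognised by an alternating automaton of polynomial size. This language has positive measure exactly when it is non-empty. It remains to dualise the automaton.

(3) The proof of Theorem 2 decides the theory from $q$. Conversely, take integers $0<a\le b$. Consider the definable set of nodes whose directions are free in the first $a$ positions of each block of $b$, and equal to $\mathtt L$ elsewhere. It has $\Theta(2^{an/b})$ nodes of depth $n$. By the Borel–Cantelli lemmas, it almost surely contains infinitely many marks if and only if $q\ge2^{-a/b}$. So the theory computes $q$. ∎

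*Proof of Theorem 4.* Let $\chi(Z,u)$ say that $u$ is a prefix of an element of $Y_Z$. We consider MSO types of a fixed quantifier rank greater than that of $\chi$. There are finitely many, and each is a regular language.

Take a sparse measure of rate $1/2$. By Theorems 2 and 3, there is a type $o$ such that $t{\restriction}_v$ has type $o$ with probability $1-O(2^{-|v|})$. Almost surely every subtree contains a mark, so trees of type $o$ have marks.

With positive probability, a deep node is unmarked and has type $o$ together with both its children. By compositionality of MSO types, every tree with an unmarked root and two subtrees of type $o$ has type $o$.

Call a tree *$u$-typical* if the strict ancestors of $u$ are unmarked, and the subtrees at $u$ and at all siblings along the path have type $o$. Such a tree is $v$-typical for every prefix $v$ of $u$. By compositionality, $\chi(Z,u)$ has the same truth value in all $u$-typical trees.

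Let $T_0$ be the set of nodes $u$ for which this value is true. It contains the root and is prefix-closed. It is also MSO definable, hence a regular set of words.

Suppose that $\sum_{u\in T_0}2^{-|u|}<\infty$. By the union bound, with positive probability a deep subtree has no mark in $T_0$, and has type $o$ at all nodes of $T_0$ and at their children. In such a tree take $x\in Y_Z$. It is marked, so $x\notin T_0$. Let $u$ be its shortest prefix outside $T_0$. The tree is $u$-typical and satisfies $\chi(Z,u)$, a contradiction.

So the sum diverges. It is the expected time that a uniformly random branch spends in $T_0$. Since $T_0$ is regular and prefix-closed, this time would be finite if $T_0$ could be left from each of its nodes. Hence $uT\subseteq T_0$ for some $u$.

Given $n$, take a tree that has no marks at depths less than $|u|+n$ and has subtrees of type $o$ at that depth. It is $v$-typical for every $v$ of that depth, so $\chi(Z,v)$ holds for all such $v$ below $u$. ∎

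Already $n=1$ excludes a definable choice function.

## 9 Conclusions

We have extended the computation of measures of regular tree languages to labels of exponentially vanishing probability. Two facts drive the proof. Defects that do not move upwards stay stable in the limit of approximations (Lemma 11). Unstable upward defects would yield a better approximation (Lemma 12). Together they allow the induction over priorities to go through at every rate, including the thresholds.

Two questions are left open. First, we approximate $\mu(L)$ and compare it with $0$ and $1$, but we do not decide its equality with an arbitrary rational number. Infinite products such as $\prod_{n\ge1}(1-q^n)$ already appear among these measures. Second, the method needs exponential decay. For $p_v$ of order $|v|^{-\alpha}$, a fixed branch can carry infinitely many marks, and Lemma 6 no longer applies.
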